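\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\BA}{\boldsymbol A}
\newcommand{\BB}{\boldsymbol B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Singularity removal by a single chain estimate:\\
A short proof of the $(Q,1)\implies(\Omega,\rho)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan recently showed that an unweighted operator inequality on cubes implies its analogue with a singular kernel on every bounded uniform domain. His proof has three separate parts: singularity removal, domain reduction, and truncation of the seminorm. We obtain all three, under the same hypotheses and for all $1\le p<\infty$, from one pointwise estimate along a chain of shrinking cubes and the discrete Hardy inequality. The argument needs no Whitney trees or shadows, no Campanato theorem, and no self-improvement of the moment conditions.
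\end{abstract}

\section{Introduction}

Fix $1\le p<\infty$, a bounded domain $\Omega\subset\R^n$, and a measurable kernel $\rho\colon(0,\infty)\to(0,\infty)$. We are given two operators, not necessarily linear, acting on fields $f\in L^1_{loc}(\Omega,\R^N)$. The first assigns to $f$ and a cube $Q\subseteq\Omega$ a function $\BA(Q,f)\in L^1_{loc}(\Omega,\R^{m_1})$. The second assigns to $f$ a function $\BB f\in L^1_{loc}(\Omega\times\Omega,\R^{m_2})$, which we extend by zero to $\R^n\times\R^n$. Write $\rho(x,y)=\rho(|x-y|)$ and
\[
[v]_E^p=\int_E\int_E\rho(x,y)|v(x)-v(y)|^p\,dx\,dy .
\]

\textit{Our aim is a short proof of the theorem of Harutyunyan \cite{H}, which derives the inequality
\begin{equation}\label{goal}
[\BA(Q,f)]_\Omega^p\le C\int_\Omega\int_\Omega\rho(x,y)|\BB f(x,y)|^p\,dx\,dy,
\end{equation}
for a suitable cube $Q\subset\Omega$, from an inequality on cubes that contains no kernel.}

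\medskip
Two examples from peridynamics motivate (\ref{goal}).

\medskip\noindent\textbf{The fractional Korn inequality (FKI).} Here $\BA(Q,f)$ is $f$ minus an infinitesimal rigid motion, and $\BB f(x,y)=(f(x)-f(y))\cdot(x-y)/|x-y|$.

\medskip\noindent\textbf{The fractional geometric rigidity estimate (FGRE).} Here $\BA(Q,f)$ is $f$ minus an isometry of $\R^n$, and $\BB f(x,y)=|f(x)-f(y)|-|x-y|$.

\medskip
For $\rho(t)=t^{-n-sp}$ and $p>1$, the FKI was proved on $C^1$ domains in \cite{HMMS} and on uniform domains in \cite{ADDLO}. Mengesha and Scott \cite{MS} treat Lipschitz domains, including the endpoint exponents. The FGRE is due to Scott \cite{S} on Lipschitz domains, for a different class of kernels, and to Harutyunyan and Mikayelyan \cite{HM} on uniform domains. The latter paper rests on \cite{H}, which contains the only proof of the general theorem known to us.

That proof consists of three summation arguments. The first runs over dyadic ancestors in a cube and uses a self-improved moment condition. The second runs over a tree of Whitney cubes and uses Campanato's theorem. The third runs over admissible chains and their shadows, as in \cite{PS,R}, and uses another self-improvement.

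Two observations let us replace them by one argument. First, the error accumulated along a chain of cubes shrinking to $x$ is bounded by a quantity that depends on $x$ and the scale, but not on the chain. So we never count the chains passing through a cube, and all that remains to be summed is a numerical sequence. Second, domain reduction and truncation are both special cases of the passage from unweighted to weighted estimates, for suitably chosen data.

The tools themselves are known. Telescoping local approximations across scales is the usual route to Marchaud's inequality \cite{M}, and it is used in \cite{H}; see also the summation over scales in \cite{S}. Telescoping averages along a John curve is the chaining method of \cite{HK}. Estimating $|u(x)-u(y)|$ by one function for each scale is the idea behind the fractional Haj\l asz gradients of Koskela, Yang and Zhou \cite{KYZ}. Lemma~\ref{hardy} is a case of Leindler's form of Hardy's inequality \cite{L}, and the first estimate in Lemma~\ref{scales} is essentially \cite[(3.12)]{H}. Everything we need for the main results is proved below, apart from textbook facts such as the Lebesgue differentiation theorem.

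We now list the hypotheses of \cite{H}. The kernels there are comparable to radial ones, so nothing is lost by taking $\rho$ radial. Cubes are open, with edges parallel to the axes of a fixed orthonormal frame. The cube $Q$ has center $x_Q$ and side $\ell_Q$, and $\lambda Q$ is its concentric dilate.

\medskip\noindent\textbf{The hypotheses on $\rho$.}
\begin{itemize}
\item[(H$\rho$1)] $\rho(t_2)\le c_1\rho(t_1)$ for $0<t_1\le t_2$.
\item[(H$\rho$2)] $c_2\rho(t)\le\rho(2t)\le c_2'\rho(t)$ for $t>0$, where $0<c_2\le c_2'<1$.
\item[(H$\rho$3)] $\int_0^a t^{n+p-1}\rho(t)\,dt\le c_3a^{n+p}\rho(a)$ for $a>0$.
\item[(H$\rho$4)] $\int_a^1 t^{n-1}\rho(t)\,dt\le c_4a^n\rho(a)$ for $0<a<1$.
\item[(H$\rho$5)] $\int_a^1 t^{n-1}\rho(t)\,dt\le c_5(1+a^n\rho(a))$ for $0<a<1$.
\end{itemize}
Conditions (H$\rho$1) and (H$\rho$2) are assumed throughout. They imply, for every $\lambda\ge1$,
\begin{equation}\label{doubling}
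\rho(s)\le C(\lambda,c_1,c_2)\,\rho(t)\qquad\text{whenever}\quad s\ge t/\lambda .
\end{equation}
Conditions (H$\rho$4) and (H$\rho$5) are alternatives. To treat them together, we put
\[
\kappa=0\ \text{ when (H$\rho$4) is assumed},\qquad \kappa=1\ \text{ when (H$\rho$5) is assumed}.
\]
A term with the factor $\kappa=0$ is understood to be absent.

\medskip\noindent\textbf{The hypotheses on $\BA$.} For every $f$ and all cubes $P,Q,P_1,P_2\subseteq\Omega$, the difference $g=\BA(P,f)-\BA(Q,f)$ satisfies the following.
\begin{itemize}
\item[(HA1)] If $P_1\cap P_2\ne\emptyset$, then
\[
\fint_{P_1}\fint_{P_2}|g(x)-g(y)|^p\le C_1\Big(\frac{\diam(P_1\cup P_2)}{\diam(P\cup Q)}\Big)^p\fint_P\fint_Q|g(x)-g(y)|^p .
\]
\item[(HA2)] If $P\cap Q\ne\emptyset$, then
\[
\fint_P\fint_Q|g(x)-g(y)|^p\le C_2\Big(\frac{\diam(P\cup Q)}{\diam P_1}\Big)^p\fint_{P_1}\fint_{P_1}|g(x)-g(y)|^p .
\]
\end{itemize}
Nothing is required of $\BB$.

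\medskip\noindent\textbf{The hypotheses on $\Omega$.} Put $\delta(x)=\dist(x,\partial\Omega)$.

\begin{definition}[Uniform domain]
The domain $\Omega$ is uniform if there is $\Lambda\ge1$ such that any $x,y\in\Omega$ are joined by a curve $\gamma\colon[0,L]\to\Omega$, parametrized by arc length, with
\begin{equation}\label{uniform}
L\le\Lambda|x-y|\qquad\text{and}\qquad \min(t,L-t)\le\Lambda\,\delta(\gamma(t))\quad\text{for }0\le t\le L .
\end{equation}
\end{definition}

This is the standard definition. The length bound is omitted in the printed Definition~1.2 of \cite{H}, but it is used in that paper through its inequality (4.2), and it is included in the companion paper \cite{HM}.

\section{Main results}

Theorems~\ref{T1}, \ref{T2} and \ref{T3} are the three theorems of \cite{H}, with the same numbers. Theorem~\ref{T4} is the implication in the title.

\begin{theorem}[Singularity removal]\label{T1}
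Let $\Omega$ be a cube, and assume (H$\rho$1)--(H$\rho$3) and (HA1)--(HA2). Suppose that, for all $f$ and all cubes $Q\subseteq\Omega$,
\begin{equation}\label{unweighted}
\int_Q|\BA(Q,f)|^p\,dx\le\frac{C_3}{|Q|}\int_{4Q}\int_{4Q}|\BB f(x,y)|^p\,dx\,dy .
\end{equation}
Then, for all $f$ and all cubes $Q\subseteq\Omega$,
\begin{equation}\label{weighted}
[\BA(Q,f)]_Q^p\le C_4\int_{4Q}\int_{4Q}\rho(x,y)|\BB f(x,y)|^p\,dx\,dy ,
\end{equation}
where $C_4=Cc_3^p$ and $C$ depends only on $n,p,c_1,c_2,c_2',C_1,C_2,C_3$.
\end{theorem}

\begin{remark}
The proof of (\ref{weighted}) for a given $Q$ uses (\ref{unweighted}) only on subcubes of $Q$. Hence both inequalities may equally be restricted to cubes with $4Q\subseteq\Omega$. The dependence on $c_3$ is at least as good as the factor $c_3^p+1$ in \cite{H}.
\end{remark}

\begin{theorem}[Domain reduction]\label{T2}
Let $\Omega$ be a bounded uniform domain. Assume (H$\rho$1)--(H$\rho$3), one of (H$\rho$4) and (H$\rho$5), and (HA1)--(HA2). Suppose that (\ref{weighted}) holds, with some constant $C_4$, for all $f$ and all cubes with $4Q\subseteq\Omega$. Then there is a cube $Q\subset\Omega$, depending only on $\Omega$, such that for all $f$
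\begin{equation}\label{global}
[\BA(Q,f)]_\Omega^p\le C\int_\Omega\int_\Omega\rho(x,y)|\BB f(x,y)|^p\,dx\,dy+C\kappa\int_\Omega|\BA(Q,f)|^p\,dx .
\end{equation}
The constant $C$ depends only on $n,p,\Omega$ and the constants in the hypotheses.
\end{theorem}

For $0<\theta<1$, let
\[
U_\theta=\{(x,y)\in\Omega\times\Omega:\ |x-y|<\theta\delta(x)\}.
\]
Earlier forms of the next theorem are due to Seeger \cite{Se}, Prats and Saksman \cite{PS}, and Rutkowski \cite{R}.

\begin{theorem}[Norm and seminorm truncation]\label{T3}
Let $\Omega$ be a bounded uniform domain and $0<\theta<1$. Assume (H$\rho$1), (H$\rho$2), and one of (H$\rho$4) and (H$\rho$5). Then every $f\in L^1_{loc}(\Omega)$ satisfies
\[
[f]_\Omega^p\le C\iint_{U_\theta}\rho(x,y)|f(x)-f(y)|^p\,dx\,dy+C\kappa\int_\Omega|f|^p\,dx ,
\]
where $C$ depends only on $n,p,c_1,c_2,c_2',\theta,\Omega$, and on $c_4$ or $c_5$ respectively.
\end{theorem}

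\begin{theorem}[$(Q,1)\implies(\Omega,\rho)$]\label{T4}
Let $\Omega$, $\rho$ and $\BA$ be as in Theorem~\ref{T2}, and let $0<\theta<1$. Instead of (\ref{weighted}), suppose that (\ref{unweighted}) holds for all $f$ and all cubes with $4Q\subseteq\Omega$. Then (\ref{global}) holds, even with the double integral on the right restricted to $U_\theta$. The cube and the constant now also depend on $\theta$.
\end{theorem}

\section{Proof of main results}

For a function $v$ on a cube $S$, define the oscillation
\[
\omega(v,S)=\Big(\fint_S\fint_S|v(x)-v(y)|^p\,dx\,dy\Big)^{1/p}\in[0,\infty].
\]
It is subadditive in $v$. When $v$ is integrable on $S$, we denote its mean by $\langle v\rangle_S$. If $S\subseteq Q$ and $\ell_S\ge\ell_Q/4$, then enlarging the set of integration and using Jensen's inequality gives
\begin{equation}\label{sub}
\omega(v,S)\le C(n)\,\omega(v,Q),\qquad |\langle v\rangle_S-\langle v\rangle_Q|\le C(n)\,\omega(v,Q).
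\end{equation}

All four theorems will be reduced to the following setting. We have a collection $\CC$ of cubes in $\Omega$, functions $v_Q\in L^1_{loc}(\Omega)$ for $Q\in\CC$, possibly vector valued, and a measurable function $b\ge0$ on $\R^n\times\R^n$. They satisfy two conditions. First, for all intersecting $P,Q\in\CC$ and all cubes $S,S'\subseteq\Omega$,
\begin{equation}\label{rigid}
\frac{\omega(v_P-v_Q,S)}{\ell_S}\le K\,\frac{\omega(v_P-v_Q,S')}{\ell_{S'}} .
\end{equation}
Second, for all $Q\in\CC$,
\begin{equation}\label{local}
\int_Q\int_Q|v_Q(x)-v_Q(y)|^p\,dx\,dy\le\int_{4Q}\int_{4Q}b(x,y)\,dx\,dy .
\end{equation}
The goal is always a bound in terms of
\[
\CE(b)=\int_{\R^n}\int_{\R^n}\rho(x,y)\,b(x,y)\,dx\,dy .
\]

For $v_Q=\BA(Q,f)$, condition (\ref{rigid}) holds with $K=(C_1C_2)^{1/p}$: apply (HA1) with $P_1=P_2=S$, and then (HA2) with $P_1=S'$. This is our only use of these hypotheses. Also, (\ref{unweighted}) gives (\ref{local}) with $b=2^pC_3|\BB f|^p$.

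\subsection{Singularity removal on the cube}

We begin with three lemmas that serve for uniform domains as well.

\begin{lemma}[Hardy's inequality]\label{hardy}
Let $\mu_k>0$ and $a_k\in[0,\infty]$ for $k\ge0$.
\begin{itemize}
\item[(a)] If $\sum_{k\ge j}\mu_k\le M\mu_j$ for all $j$, then $\sum_k\mu_k\big(\sum_{j\le k}a_j\big)^p\le(pM)^p\sum_k\mu_ka_k^p$.
\item[(b)] If $\sum_{k\le j}\mu_k\le M\mu_j$ for all $j$, then $\sum_k\mu_k\big(\sum_{j\ge k}a_j\big)^p\le(pM)^p\sum_k\mu_ka_k^p$.
\end{itemize}
\end{lemma}

\begin{proof}
By monotone convergence it suffices to consider finitely many indices and finite $a_k$. Then (b) is (a) with the indices reversed. For (a), put $s_k=\sum_{j\le k}a_j$ and $X=\sum_k\mu_ks_k^p$. Since $s_j^p-s_{j-1}^p\le pa_js_j^{p-1}$, H\"older's inequality gives
\[
X\le p\sum_ja_js_j^{p-1}\sum_{k\ge j}\mu_k\le pM\sum_j\mu_ja_js_j^{p-1}\le pM\Big(\sum_j\mu_ja_j^p\Big)^{1/p}X^{1-1/p}.\qedhere
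\]
\end{proof}

Fix parameters $R>0$, $q\in[\frac12,1)$ and $\epsilon\in(0,1]$, to be specified later. For $k\ge0$ put
\[
r_k=q^kR,\qquad w_k=r_k^n\rho(r_k),\qquad D_k(x)=B(x,4\sqrt n\,r_k),
\]
and define
\[
G_k(x)=\Big(r_k^{-2n}\int_{D_k(x)}\int_{D_k(x)}b(y,z)\,dy\,dz\Big)^{1/p},\qquad
H_k(x)=\sum_{j=0}^k\frac{r_k}{r_j}\,G_j(x).
\]
In the next two lemmas, $C$ depends only on $n,p,q,\epsilon,K,c_1,c_2,c_2'$.

\begin{lemma}[Summation over scales]\label{scales}
We have $\sum_kw_k\int_{\R^n}G_k^p\le C\,\CE(b)$. If (H$\rho$3) holds, then also $\sum_kw_k\int_{\R^n}H_k^p\le Cc_3^p\,\CE(b)$.
\end{lemma}

\begin{proof}
Fix $y\ne z$ and put $t=|y-z|/(8\sqrt n)$. The set of those $x$ for which $y,z\in D_k(x)$ has measure at most $Cr_k^n$, and it is empty unless $r_k\ge t$. Each interval $[2^mt,2^{m+1}t)$, $m\ge0$, contains at most $C$ of the numbers $r_k$, and on it $\rho\le c_1(c_2')^m\rho(t)$. Hence
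\[
\sum_kw_kr_k^{-2n}\,\big|\{x:\ y,z\in D_k(x)\}\big|\le C\sum_{r_k\ge t}\rho(r_k)\le C\rho(t)\le C\rho(y,z).
\]
Multiplying by $b(y,z)$ and integrating proves the first estimate.

Next let $\mu_k=r_k^pw_k$. By (H$\rho$1), $\mu_k\le C\int_{r_{k+1}}^{r_k}s^{n+p-1}\rho(s)\,ds$, so (H$\rho$3) gives $\sum_{k\ge j}\mu_k\le Cc_3\mu_j$. Lemma~\ref{hardy}(a) with $a_j=G_j(x)/r_j$ yields
\[
\sum_kw_kH_k(x)^p\le Cc_3^p\sum_kw_kG_k(x)^p
\]
for every $x$. Integrate this and use the first estimate.
\end{proof}

A \emph{chain at $x$} is a finite or infinite sequence of cubes $Q_0,Q_1,\ldots\in\CC$ such that
\begin{equation}\label{chaindef}
\ell_{Q_j}=\epsilon r_j,\qquad \tfrac12Q_{j+1}\subseteq Q_j,\qquad 4Q_j\subseteq D_j(x).
\end{equation}

\begin{lemma}[Chain estimate]\label{chain}
Assume (\ref{rigid}) and (\ref{local}). Every cube $Q_k$ of a chain at $x$ satisfies
\[
\omega(v_{Q_k},Q_k)\le CG_k(x)\qquad\text{and}\qquad \omega(v_{Q_0},Q_k)\le CH_k(x).
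\]
\end{lemma}

\begin{proof}
The first bound is immediate from (\ref{local}) and (\ref{chaindef}). For $j<k$, the cube $S=\frac12Q_{j+1}$ lies in $Q_j\cap Q_{j+1}$ and has side at least $\epsilon r_j/4$. So (\ref{rigid}), (\ref{sub}) and the first bound give
\[
\omega(v_{Q_j}-v_{Q_{j+1}},Q_k)\le4K\frac{r_k}{r_j}\,\omega(v_{Q_j}-v_{Q_{j+1}},S)\le C\frac{r_k}{r_j}\big(G_j(x)+G_{j+1}(x)\big).
\]
The second bound follows on writing $v_{Q_0}=v_{Q_k}+\sum_{j<k}(v_{Q_j}-v_{Q_{j+1}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $Q$ and $f$. Let $\CC$ consist of all cubes $S\subseteq Q$, and put $v_S=\BA(S,f)$ and $u=v_Q$. Since $S\subseteq Q$ implies $4S\subseteq4Q$, condition (\ref{local}) holds with $b=2^pC_3|\BB f|^p\one_{4Q\times4Q}$. Take $R=\ell_Q$, $q=\frac12$ and $\epsilon=1$.

A cube $S\in\CC$ of side $r_k$ is the last term of a nested sequence $Q=Q_0\supset\dots\supset Q_k=S$ with sides $r_0,\dots,r_k$. This sequence is a chain at every point of $S$. By Lemma~\ref{chain}, $\omega(u,S)\le CH_k(x)$ for all $x\in S$.

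Let $\mathcal S_k$ be the set of those cubes in $\CC$ of side $r_k$ whose vertices belong to the subdivision of $Q$ with mesh $r_k/2$. No point lies in more than $2^n$ of them. For distinct $x,y\in Q$, let $k\ge0$ be the least index with $\max_i|x_i-y_i|>r_k/4$. Either $k=0$ or $\max_i|x_i-y_i|\le r_k/2$. In both cases $x$ and $y$ lie in the closure of one cube of $\mathcal S_k$, and $\rho(x,y)\le C\rho(r_k)$ by (\ref{doubling}). Therefore
\[
[u]_Q^p\le C\sum_k\rho(r_k)\sum_{S\in\mathcal S_k}|S|^2\,\omega(u,S)^p
\le C\sum_kw_k\int_QH_k^p\le Cc_3^p\,\CE(b),
\]
where the last step is Lemma~\ref{scales}. This is (\ref{weighted}).
\end{proof}

\subsection{From cubes to uniform domains}

Let $\Omega$ be a bounded uniform domain. Fix $x_0\in\Omega$ and put $R=2\Lambda\diam\Omega$. The geometry of $\Omega$ enters only through the following fact: any two points can be led to $x_0$ along John curves that merge early.

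\begin{lemma}\label{paths}
There is $c=c(\Omega,x_0)\in(0,1]$ with the following property. For any distinct $x,y\in\Omega$ there are $1$-Lipschitz paths $\gamma_x,\gamma_y\colon[0,R]\to\Omega$, starting at $x$ and $y$ respectively and ending at $x_0$, such that
\[
\delta(\gamma_x(t)),\ \delta(\gamma_y(t))\ge ct\quad\text{for all }t,\qquad
\gamma_x(t)=\gamma_y(t)\quad\text{for }t\ge\Lambda|x-y| .
\]
\end{lemma}

\begin{proof}
Join $x$ to $y$ by a curve as in (\ref{uniform}). Let $2h$ be its length and $z$ its midpoint, so that $h\le\Lambda\delta(z)$. Join $z$ to $x_0$ by a curve $\beta\colon[0,L]\to\Omega$ as in (\ref{uniform}), and put $\beta(s)=x_0$ for $s>L$. Each of $\gamma_x,\gamma_y$ follows its half of the first curve, reaches $z$ at time $h$, and equals $\beta(s)$ at time $t=h+s$. Since $h\le\Lambda|x-y|$ and $h+L\le R$, only the lower bound on $\delta$ needs checking.

For $t\le h$ it holds with the constant $1/\Lambda$. Let $t=h+s$ and $d=\delta(\beta(s))$. If $s\le L/2$, then $s\le\Lambda d$ and $h\le\Lambda\delta(z)\le\Lambda(d+s)\le2\Lambda^2d$, so $t\le3\Lambda^2d$. If $s>L/2$, then $|\beta(s)-x_0|\le(L-s)_+\le\Lambda d$. Hence $\delta(x_0)\le2\Lambda d$, and $t\le R\le2\Lambda Rd/\delta(x_0)$.
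\end{proof}

For $0<\eta\le\frac1{12}$, let $\CC_\eta$ be the collection of cubes $Q$ with $x_Q\in\Omega$ and $\diam Q\le\eta\,\delta(x_Q)$. Every such cube satisfies $4Q\subset\Omega$.

\begin{proposition}\label{main}
There is a cube $Q_0\in\CC_\eta$, depending only on $\Omega$ and $\eta$, with the following property. Assume (H$\rho$1)--(H$\rho$3) and one of (H$\rho$4) and (H$\rho$5). If (\ref{rigid}) and (\ref{local}) hold for $\CC=\CC_\eta$, then $u=v_{Q_0}$ satisfies
\[
[u]_\Omega^p\le C\,\CE(b)+C\kappa\int_\Omega|u|^p\,dx .
\]
If $v_Q$ does not depend on $Q$, then (H$\rho$3) is not needed. The constant $C$ depends only on $n,p,\eta,K,\Omega$ and the constants in the hypotheses made on $\rho$.
\end{proposition}

\begin{proof}
Take $\epsilon=c\eta/\sqrt n$ and $q=1-\epsilon/4$. Let $Q_0$ be the cube with center $x_0$ and side $\epsilon R$. Put $h_j=G_j$ if $v_Q$ does not depend on $Q$, and $h_j=H_j$ otherwise. In both cases Lemma~\ref{scales} gives
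\begin{equation}\label{hsum}
\sum_jw_j\int_\Omega h_j^p\le C\,\CE(b).
\end{equation}

\noindent\textbf{Step 1. A pointwise estimate.} Let $x\ne y$ be Lebesgue points of $u$, and let $k\ge0$ be determined by
\begin{equation}\label{shell}
r_{k+1}<\Lambda|x-y|\le r_k .
\end{equation}
Take the paths of Lemma~\ref{paths}, and let $Q_j$ be the cube with center $\gamma_x(r_j)$ and side $\epsilon r_j$. For $j=0$ this is the cube chosen above. These cubes form a chain at $x$:
\begin{itemize}
\item $Q_j\in\CC_\eta$, because $\diam Q_j=\eta cr_j\le\eta\,\delta(\gamma_x(r_j))$;
\item $\frac12Q_{j+1}\subseteq Q_j$, because the centers are at most $r_j-r_{j+1}=\epsilon r_j/4$ apart;
\item $4Q_j\subseteq B(x,2r_j)\subseteq D_j(x)$, because $|\gamma_x(r_j)-x|\le r_j$ and $\diam Q_j\le r_j/12$.
\end{itemize}
Thus $\omega(u,Q_j)\le Ch_j(x)$ by Lemma~\ref{chain}. Since $Q_j$ fills a fixed proportion of $B(x,2r_j)$, we have $\langle u\rangle_{Q_j}\to u(x)$. Comparing the means over $Q_j$ and $Q_{j+1}$ with the mean over $\frac12Q_{j+1}$ by (\ref{sub}), we get
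\[
|u(x)-\langle u\rangle_{Q_k}|\le\sum_{j\ge k}|\langle u\rangle_{Q_{j+1}}-\langle u\rangle_{Q_j}|\le C\sum_{j\ge k}\omega(u,Q_j)\le C\sum_{j\ge k}h_j(x).
\]
The same argument applies to $y$, and it produces the same cube $Q_k$, since $\gamma_x(r_k)=\gamma_y(r_k)$. Hence
\begin{equation}\label{pointwise}
|u(x)-u(y)|\le C\sum_{j\ge k}\big(h_j(x)+h_j(y)\big).
\end{equation}

\noindent\textbf{Step 2. Integration at one scale.} Let $I_k$ be the contribution to $[u]_\Omega^p$ of the pairs satisfying (\ref{shell}). On these pairs $\rho(x,y)\le C\rho(r_k)$. When one of the two points is fixed, the other ranges over a set of measure at most $Cr_k^n$. So (\ref{pointwise}) and the bound $|u(x)-u(y)|\le|u(x)|+|u(y)|$ give, respectively,
\begin{equation}\label{Ik}
I_k\le Cw_k\int_\Omega\Big(\sum_{j\ge k}h_j\Big)^p\qquad\text{and}\qquad I_k\le Cw_k\int_\Omega|u|^p .
\end{equation}

\noindent\textbf{Step 3. Summation.} By (\ref{doubling}), $w_j$ is comparable to $\int_{q^{j+1}}^{q^j}t^{n-1}\rho(t)\,dt$. Therefore (H$\rho$4) or (H$\rho$5), with $a=q^{k+1}$, gives a constant $M$ such that
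\[
\Sigma_k:=\sum_{j\le k}w_j\le M(\kappa+w_k)\qquad\text{for all }k\ge0 .
\]
Let $k_0$ be the first index with $\Sigma_{k_0}>2M\kappa$, or $k_0=\infty$ if there is none. Note that $k_0=0$ when $\kappa=0$. The second bound in (\ref{Ik}) gives
\[
\sum_{k<k_0}I_k\le C\kappa\int_\Omega|u|^p .
\]
For $k\ge k_0$ we have $M\kappa\le\Sigma_k/2$, and so $\Sigma_k\le2Mw_k$. Lemma~\ref{hardy}(b) therefore applies to the weights $(w_k)_{k\ge k_0}$. With the first bound in (\ref{Ik}) and with (\ref{hsum}), it yields
\[
\sum_{k\ge k_0}I_k\le C\int_\Omega\sum_{k\ge k_0}w_k\Big(\sum_{j\ge k}h_j\Big)^p\le C\sum_kw_k\int_\Omega h_k^p\le C\,\CE(b).\qedhere
\]
\end{proof}

The remaining theorems follow by choosing $v_Q$ and $b$.

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $\eta=\theta/12$. If $Q\in\CC_\eta$ and $x,y\in4Q$, then $\delta(x)\ge\frac56\delta(x_Q)$ and $|x-y|\le\frac\theta3\delta(x_Q)$. Hence
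\begin{equation}\label{inclusion}
4Q\times4Q\subseteq U_\theta\qquad\text{for all }Q\in\CC_{\theta/12}.
\end{equation}
Now apply Proposition~\ref{main} with $v_Q=\BA(Q,f)$ and $b=2^pC_3|\BB f|^p\one_{U_\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\mathcal W$ be the collection of all dyadic cubes $W$ with $x_W\in\Omega$ and
\[
5\diam W\le\delta(x_W)\le13\diam W .
\]
For such a cube $8W\subset\Omega$, and $\diam W\le\delta\le17\diam W$ on $8W$. So the cubes $8W$ that contain a given point have at most five different sizes, and their number is at most $C(n)$.

Take $\eta=\frac1{12}$. For each $Q\in\CC_\eta$ choose a dyadic cube $W_Q$ whose closure contains $x_Q$ and for which $6\le\delta(x_Q)/\diam W_Q<12$. Then $W_Q\in\mathcal W$. Also $\ell_Q<\ell_{W_Q}$, so $Q\subseteq2W_Q$. Define
\[
v_Q=\BA(2W_Q,f),\qquad
b(x,y)=\sum_{W\in\mathcal W}\one_{2W\times2W}(x,y)\,|\BA(2W,f)(x)-\BA(2W,f)(y)|^p .
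\]
If $P$ meets $Q$, then $2W_P$ meets $2W_Q$, so (\ref{rigid}) follows from (HA1)--(HA2) as before. Condition (\ref{local}) holds because $b(x,y)\ge|v_Q(x)-v_Q(y)|^p$ on $Q\times Q$. Finally, (\ref{weighted}) and the bounded overlap give
\[
\CE(b)=\sum_{W\in\mathcal W}[\BA(2W,f)]_{2W}^p\le C_4\sum_{W\in\mathcal W}\int_{8W}\int_{8W}\rho\,|\BB f|^p\le C\int_\Omega\int_\Omega\rho\,|\BB f|^p .
\]
Proposition~\ref{main} now gives (\ref{global}) with $Q=2W_{Q_0}$.
\end{proof}

\section{Truncated norm and seminorm equivalence}

In \cite{H} the truncation theorem is an ingredient of domain reduction. Here it is the case of Proposition~\ref{main} in which all the functions $v_Q$ coincide.

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $\eta=\theta/12$, $v_Q=f$ for every $Q\in\CC_\eta$, and
\[
b(x,y)=|f(x)-f(y)|^p\,\one_{U_\theta}(x,y).
\]
Both sides of (\ref{rigid}) vanish, so we may take $K=1$, and (\ref{local}) follows from (\ref{inclusion}). Since $v_Q$ does not depend on $Q$, Proposition~\ref{main} applies without (H$\rho$3) and gives the claim.
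\end{proof}

\section{Applications to rigidity estimates}

We indicate how the two model inequalities are recovered. Let $n\ge2$, and let $\mathcal M$ and $\BB$ be one of the following pairs.

\medskip\noindent\textbf{The FKI.} $\mathcal M=\{x\mapsto Tx+a:\ T+T^{\mathsf T}=0\}$ and $\BB f(x,y)=(f(x)-f(y))\cdot\frac{x-y}{|x-y|}$.

\medskip\noindent\textbf{The FGRE.} $\mathcal M=\{x\mapsto Tx+a:\ T\in\mathrm O(n)\}$ and $\BB f(x,y)=|f(x)-f(y)|-|x-y|$.

\medskip
For both pairs, \cite[Theorems 2.5 and 2.6]{HM} state that every cube $Q$ and every $f\in L^1_{loc}(4Q,\R^n)$ satisfy
\[
\inf_{\psi\in\mathcal M}\int_Q|f-\psi|^p\,dx\le\frac{C(n,p)}{|Q|}\int_{4Q}\int_{4Q}|\BB f(x,y)|^p\,dx\,dy .
\]
This result is used only in the present section. Let $\psi_Q$ be a minimizer and put $\BA(Q,f)=f-\psi_Q$, so that (\ref{unweighted}) holds. The differences $\BA(P,f)-\BA(Q,f)$ are affine, and for an affine map $g$ the ratio $\omega(g,S)/\ell_S$ is the same for all cubes $S$. Thus (\ref{rigid}) holds with $K=1$, and this is all that the proof of Theorem~\ref{T4} requires of (HA1)--(HA2). Consequently, on a bounded uniform domain and under (H$\rho$1)--(H$\rho$4),
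\[
\inf_{\psi\in\mathcal M}[f-\psi]_\Omega^p\le C\iint_{U_\theta}\rho(x,y)|\BB f(x,y)|^p\,dx\,dy
\]
for all $1\le p<\infty$, $0<\theta<1$ and $f\in L^1_{loc}(\Omega,\R^n)$. The same reasoning applies to any other class $\mathcal M$ of affine maps for which the unweighted inequality is available; see \cite[Section 5]{H} for further examples.

\end{document}
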